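\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\co}{co}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Unique decompositions by conditioning]{Unique decompositions of separable states by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfsen and Shultz proved that for $m,n>1$ and $k\le\max(m,n)$, the convex combinations of at most $k$ pure product states on $\B(\C^m\otimes\C^n)$ contain a relatively open dense set of states whose decomposition is unique. We give a short proof in which uniqueness is read off from one identity, obtained by conditioning on the second factor. The only property of states required is that vector states are extreme. Their descriptions of the associated faces, of the decompositions of a larger class of states, and of the affine automorphisms of the set of separable states are then recovered as consequences.
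\end{abstract}

\maketitle

\section{Introduction}

The separable states on $\B(\C^m\otimes\C^n)$ form the convex hull $S$ of the pure product states. A point of $S$ usually has many decompositions into pure product states, but one that needs only a few terms usually has just one. To be precise, let $S_k$ consist of the states that need at most $k$ terms. The main theorem of Alfsen and Shultz \cite[Thm.~6]{AS} exhibits, for $m,n>1$ and $k\le\max(m,n)$, an open dense subset $V_k$ of $S_k$ whose members need exactly $k$ terms and decompose uniquely. Our purpose is to give a simpler proof of this theorem, with the same set $V_k$. It appears below as Theorem~\ref{main}.

In \cite{AS}, uniqueness is deduced from a structure theorem for faces of $S$, which rests on three lemmas. Kirkpatrick \cite{Kirk} had earlier proved uniqueness among decompositions that satisfy an independence hypothesis, using purification and the tridecompositional theorem of Elby and Bub \cite{EB}. A later treatment by Alfsen and Shultz \cite{AS2} covers more states, and uses local filtering and joint diagonalization as well as faces.

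The shortest earlier proof that we know combines an observation of Ha and Kye \cite[Prop.~3.1]{HK} with \cite[Lemma~A]{Kirk}. It has three steps. First, every vector in a competing decomposition lies in the span of the given product vectors. Second, that span contains no product vectors other than their multiples. Third, the given pure states are linearly independent, so the weights are determined. Cohen's more general criterion \cite{Cohen} also depends on locating the product vectors in a span.

We replace these three steps by the single identity \eqref{key}. Conditioning on a suitable positive operator in the second factor leaves a multiple of a pure state on the first. Since a pure state is not a mixture of other states, the identity determines the terms of any competing decomposition, and its value at the identity operator gives their weights. We need neither the range of a density matrix, nor the product vectors in a subspace, nor linear independence of states. The simplification lies in this part of the proof. For openness and density we use the brief compactness and perturbation argument of \cite{AS}.

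The ingredients have precedents. A dual basis is used in \cite[Lemma~2]{AS}, where it acts on vectors rather than on states. Up to scale, the operators on which we condition are those used by Chefles \cite{Chefles} for unambiguous state discrimination. The principle that pure conditional states constrain an underlying ensemble is familiar in the theory of steering, cf.\ Nguyen and Luoma \cite{NL}. A similar pairing of a separable tensor with a basis of functionals is used for a different purpose by van Dobben de Bruyn \cite{vD}.

The proof of the main theorem is complete in Section~3. The last two sections show that nothing is lost by postponing the study of faces: the face theorem and the automorphism theorem of \cite{AS} both follow from the same lemma. Another proof of the automorphism theorem, based on rank one preservers, is due to Friedland, Li, Poon, and Sze \cite{FLPS}.

\section{Background: vector states}

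\begin{notation}
We write $K_d$ for the state space of $\B(\C^d)$, and $K$ for that of $\B(\C^m\otimes\C^n)$. A unit vector $x$ spans the line $[x]$ and defines the state $\omega_x(A)=(Ax,x)$. Two unit vectors define the same state exactly when they span the same line. The pure product states are the states $\omega_{x\otimes y}=\omega_x\otimes\omega_y$. Vectors used as subscripts of $\omega$ always have norm one.
\end{notation}

We use the extremality of vector states in the following form. For $\lambda\ge 0$ and $t_j\ge0$,
\begin{equation}\label{pure}
\sum_j t_j\omega_{x_j}=\lambda\omega_e
\quad\Longrightarrow\quad
[x_j]=[e]\ \text{ whenever } t_j>0.
\end{equation}
Indeed, evaluation at the projection $Q$ onto $e^\perp$ gives $\sum_j t_j\|Qx_j\|^2=0$.

\begin{definition}
A \emph{decomposition} of $\omega\in S$ is an expression of $\omega$ as a finite convex combination of pure product states with positive weights. Two decompositions are regarded as the same if they give each pure product state the same total weight. The \emph{length} of $\omega$ is the least number of terms in a decomposition, and $S_k$ is the set of states of length at most $k$.
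\end{definition}

\section{Generic uniqueness of decompositions}

\begin{lemma}\label{cond}
Suppose that a state has decompositions
\begin{equation}\label{two}
\sum_j\mu_j\,\omega_{x_j\otimes y_j}=\sum_{i=1}^p\lambda_i\,\omega_{e_i\otimes f_i},
\end{equation}
where $f_1,\dots,f_p$ are linearly independent.
\begin{enumerate}
\item[(i)] For every $j$ we have $y_j\in\Span\{f_i\mid [e_i]=[x_j]\}$.
\item[(ii)] If $[e_1],\dots,[e_p]$ are distinct, the two decompositions are the same.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n\colon\C^n\to\C$ be the coordinate functionals of a basis beginning with $f_1,\dots,f_p$. The operator $G_i=c_i^*c_i$ satisfies $\omega_y(G_i)=|c_i(y)|^2$. Evaluating \eqref{two} at $A\otimes G_i$ for all $A\in\B(\C^m)$ gives
\begin{equation}\label{key}
\sum_j\mu_j\,|c_i(y_j)|^2\,\omega_{x_j}=
\begin{cases}
\lambda_i\,\omega_{e_i}&\text{if } i\le p,\\
0&\text{if } i>p.
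\end{cases}
\end{equation}
By positivity and \eqref{pure}, the coordinate $c_i(y_j)$ vanishes unless $i\le p$ and $[e_i]=[x_j]$. This is (i).

If the lines $[e_i]$ are distinct, then (i) and $y_j\ne0$ show that each $\omega_{x_j\otimes y_j}$ is one of the states $\omega_{e_i\otimes f_i}$. Thus $|c_i(y_j)|^2$ is $1$ if $\omega_{x_j\otimes y_j}=\omega_{e_i\otimes f_i}$, and is $0$ otherwise. Evaluated at $I$, equation \eqref{key} now says that the left side of \eqref{two} gives $\omega_{e_i\otimes f_i}$ total weight $\lambda_i$.
\end{proof}

By allowing zero weights, we can describe $S_k$ as the set of states
\[
\sum_{i=1}^k\lambda_i\,\omega_{e_i\otimes f_i},\qquad \lambda_i\ge0,\quad\sum_i\lambda_i=1.
\]
We call the tuple $(\lambda_i,e_i,f_i)_{i=1}^k$ a \emph{$k$-term representation} of the state.

\begin{definition}
Let $k\le n$. A $k$-term representation is \emph{regular} if the weights $\lambda_i$ are positive, the lines $[e_i]$ are distinct, and the vectors $f_i$ are linearly independent. We denote by $V_k$ the set of states that have a regular $k$-term representation. If $n<k\le m$, we make the same definitions with the two factors interchanged.
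\end{definition}

\begin{theorem}[Alfsen--Shultz]\label{main}
Let $m,n>1$ and $1\le k\le\max(m,n)$. Every state in $V_k$ has length $k$ and has exactly one decomposition, and $V_k$ is an open dense subset of $S_k$.
\end{theorem}

\begin{proof}
By symmetry we may assume $k\le n$. By Lemma~\ref{cond}(ii), a state in $V_k$ has exactly one decomposition. It involves $k$ distinct pure states, so the length is $k$. Moreover, every $k$-term representation of the state agrees with the regular one up to order and phases, and hence is regular.

It follows that $S_k\setminus V_k$ is exactly the set of states that have an irregular $k$-term representation. The irregular representations form a compact set, namely the zero set of
\[
\prod_i\lambda_i\cdot\prod_{i<j}\bigl(1-|(e_i,e_j)|^2\bigr)\cdot\det\bigl[(f_i,f_j)\bigr]_{i,j=1}^k
\]
in a product of a simplex and unit spheres. Its continuous image $S_k\setminus V_k$ is compact, so $V_k$ is open in $S_k$.

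Finally, an arbitrarily small change makes any $k$-term representation regular. Make the weights positive, and then, for $i=2,\dots,k$ in turn, move $e_i$ off the lines $[e_1],\dots,[e_{i-1}]$ and move $f_i$ off $\Span\{f_1,\dots,f_{i-1}\}$. This is possible because the finitely many subspaces to be avoided are proper, as $m>1$ and $k\le n$. Hence $V_k$ is dense in $S_k$.
\end{proof}

The next two remarks are not needed elsewhere in the paper.

\begin{remark}
The first factor enters Lemma~\ref{cond} only through extremality. Let $C$ be any convex set lying in an affine hyperplane that misses the origin, let $\rho_1,\dots,\rho_p$ be distinct extreme points of $C$, and let $f_1,\dots,f_p$ be independent. The same proof shows that a convex combination $\sum_i\lambda_i\,\rho_i\otimes\omega_{f_i}$ has no other expression as a convex combination of tensors $\rho\otimes\omega_y$ with $\rho\in C$. In this setting there are no product vectors to which the earlier arguments could be applied.
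\end{remark}

\begin{remark}
Openness can also be seen from a formula, without compactness or uniqueness. Let $2\le k\le n$. Write the density matrix of $\omega\in S_k$ as an $m\times m$ array of $n\times n$ blocks $M_{ab}$, and let $P_z$ be the projection onto $[z]$. Substitution of any $k$-term representation gives
\[
\sum_{a,b}\bigl(M_{aa}\otimes M_{bb}-M_{ab}\otimes M_{ba}\bigr)
=\sum_{i\ne j}\lambda_i\lambda_j\bigl(1-|(e_i,e_j)|^2\bigr)P_{f_i\otimes f_j}.
\]
If the representation is regular, this matrix has rank $k(k-1)$. Otherwise its rank is smaller, since either a coefficient vanishes or the vectors $f_i\otimes f_j$ lie in a space of dimension at most $(k-1)^2$. Thus $S_k\setminus V_k$ is cut out of $S_k$ by the minors of order $k(k-1)$ of the left side. This test is similar in spirit to the compound matrix conditions used for tensor decompositions, cf.\ \cite{DD}.
\end{remark}

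\section{Faces and convex decompositions}

We now allow the lines $[e_i]$ to coincide, and derive \cite[Thm.~4]{AS} from Lemma~\ref{cond}(i).

We recall some standard facts, cf.\ \cite{ASbook}. The face of a convex set $C$ generated by finitely many points with average $\tau$ consists of those $\sigma\in C$ for which $\tau=t\sigma+(1-t)\sigma'$ with $0<t\le1$ and $\sigma'\in C$. For a nonzero subspace $L$ of $\C^m\otimes\C^n$, the states whose density matrices have range in $L$ form a face $K(L)$ of $K$. This face is the convex hull of the states $\omega_z$ with $z\in L$, and is a copy of the state space of $\B(L)$.

\begin{definition}
The convex hull of convex sets $F_1,\dots,F_q$ is their \emph{direct convex sum} if each of its points $\sum_a\gamma_a\sigma_a$, with $\sigma_a\in F_a$, determines the weights $\gamma_a$ and those $\sigma_a$ for which $\gamma_a>0$.
\end{definition}

\begin{theorem}[Alfsen--Shultz]\label{faces}
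Let $e_1,\dots,e_p\in\C^m$ and $f_1,\dots,f_p\in\C^n$ be unit vectors, with the $f_i$ linearly independent. Let $\ell_1,\dots,\ell_q$ be the distinct lines among the $[e_i]$, and put
\[
J_a=\{i\mid[e_i]=\ell_a\},\qquad L_a=\ell_a\otimes\Span\{f_i\mid i\in J_a\}.
\]
Then the face $F_a$ of $S$ generated by $\{\omega_{e_i\otimes f_i}\mid i\in J_a\}$ equals $K(L_a)$, and the face $F$ of $S$ generated by all the $\omega_{e_i\otimes f_i}$ is the direct convex sum of $F_1,\dots,F_q$. In particular, if the $[e_i]$ are distinct, then $F$ is a simplex with vertices $\omega_{e_i\otimes f_i}$.
\end{theorem}

\begin{proof}
The subspace $L_a$ consists of product vectors, so $K(L_a)$ is contained in $S$ and is a face of $S$. Hence $F_a\subset K(L_a)$. The average $\tau_a$ of the generators of $F_a$ has a density matrix that is positive definite on $L_a$. So if $\sigma\in K(L_a)$ and $t>0$ is small, then $(\tau_a-t\sigma)/(1-t)\in K(L_a)\subset S$, whence $\sigma\in F_a$. Thus $F_a=K(L_a)$.

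If $\sigma\in F$, every pure state in a decomposition of $\sigma$ also occurs in a decomposition of $\frac1p\sum_i\omega_{e_i\otimes f_i}$. By Lemma~\ref{cond}(i) it belongs to some $K(L_a)$. Since $F$ contains each $F_a$, we get $F=\co(F_1\cup\dots\cup F_q)$.

To see that the sum is direct, choose $R_a\in\B(\C^n)$ that fixes $f_i$ for $i\in J_a$ and annihilates the other $f_i$. Then $T_a=I\otimes R_a$ is the identity on $L_a$ and is zero on $L_b$ for $b\ne a$. Therefore, if $\sigma=\sum_b\gamma_b\sigma_b$ with $\sigma_b\in F_b$, then
\[
\gamma_a\,\sigma_a(X)=\sigma(T_a^*XT_a)\qquad\text{for all }X\in\B(\C^m\otimes\C^n).
\]
This determines $\gamma_a$, and determines $\sigma_a$ when $\gamma_a>0$. If the $[e_i]$ are distinct, each $F_a$ is a single point, so $F$ is a simplex.
\end{proof}

Thus each state in $V_k$ generates a face of $S$ that is a simplex. In general, a decomposition can be varied only within the individual faces $F_a$.

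\begin{corollary}
In the notation of Theorem~\ref{faces}, let $\sigma=\sum_a\gamma_a\sigma_a$ be a convex combination with $\sigma_a\in F_a$. The decompositions of $\sigma$ are precisely those obtained by writing each $\sigma_a$ with $\gamma_a>0$ as a convex combination of vector states.
\end{corollary}

\begin{proof}
The pure states in a decomposition of $\sigma$ are extreme points of $F$, so each lies in some $F_a$. Since the sum is direct, grouping them by $a$ recovers the terms $\gamma_a\sigma_a$. Conversely, the vector states in a convex combination for $\sigma_a$ lie in the face $K(L_a)$, and so are product states.
\end{proof}

\section{Affine automorphisms of $S$}

As in \cite{AS}, the point is that the convex structure of $S$ detects when two pure product states have a common factor. We detect this by the failure of uniqueness, and then consider maximal sets of such states in place of a case analysis.

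\begin{notation}
For $m=n$, the swap map is given by $\alpha(\rho\otimes\sigma)=\sigma\otimes\rho$. Affine maps of $K_m$ and $K_n$ are identified with their linear extensions, so that their tensor product is defined.
\end{notation}

\begin{theorem}[Alfsen--Shultz]\label{auto}
Let $m,n>1$. The affine automorphisms of $S$ are the maps $\psi_1\otimes\psi_2$ and, if $m=n$, the maps $\alpha\circ(\psi_1\otimes\psi_2)$, where $\psi_1$ and $\psi_2$ are affine automorphisms of $K_m$ and $K_n$. The factors $\psi_1,\psi_2$ are unique.
\end{theorem}

\begin{proof}
The listed maps are linear bijections that permute the pure product states, so they are automorphisms of $S$. Their factors are determined by their values on product states.

Conversely, an automorphism $\Phi$ permutes the pure product states, since these are the extreme points of $S$. Call two distinct pure product states \emph{adjacent} if they agree in the first or in the second factor. The midpoint of two distinct nonadjacent states has only one decomposition, by Lemma~\ref{cond}(ii). The midpoint of adjacent states, say $\omega_{e\otimes y}$ and $\omega_{e\otimes y'}$, has a second one, obtained by normalizing $y\pm y'$ in the identity
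\[
2(By,y)+2(By',y')=(B(y+y'),y+y')+(B(y-y'),y-y').
\]
Hence $\Phi$ and $\Phi^{-1}$ preserve adjacency.

A \emph{row} is the set of pure product states with a given first factor, and a \emph{column} is the set with a given second factor. A state adjacent to two members of a row lies in that row, and likewise for columns. So the rows and columns are the maximal sets of pairwise adjacent states, and $\Phi$ permutes them. Two different such sets are disjoint exactly when both are rows or both are columns. Thus $\Phi$ either preserves the two families or interchanges them. In the second case, taking convex hulls shows that $K_m$ and $K_n$ are affinely isomorphic. Then $m=n$ by dimension, and we replace $\Phi$ by $\alpha\circ\Phi$.

We now have $\Phi(\rho\otimes\sigma)=\psi_1(\rho)\otimes\psi_2(\sigma)$ for pure $\rho$ and $\sigma$, where $\psi_1$ and $\psi_2$ are permutations of the pure states of the two factors. For fixed pure $\sigma$, the map $\Phi$ carries $K_m\otimes\sigma$ affinely onto $K_m\otimes\psi_2(\sigma)$. So $\psi_1$ extends to an affine automorphism of $K_m$, and similarly for $\psi_2$. The maps $\Phi$ and $\psi_1\otimes\psi_2$ agree on the pure product states, and hence on $S$.
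\end{proof}

By a theorem of Kadison \cite{Kad}, every affine automorphism of $K_d$ is dual to a map $A\mapsto UAU^*$ or $A\mapsto UA^tU^*$ with $U$ unitary. Theorem~\ref{auto} therefore gives the conclusion of \cite{AS} that the automorphism group of $S$ is generated by local unitary conjugations, the two partial transposes, and, if $m=n$, the swap.

\end{document}
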